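\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bS}{\mathbb{S}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmma}[thm]{Lemma}
\newtheorem{crlre}[thm]{Corollary}
\newtheorem{ass}{Assumption}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}

\begin{center}
{\large\bf A short proof of the quantum Ellis joint continuity theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\it Das and Mrozinski proved that a compact semitopological quantum semigroup
with an invariant mean and two density properties is a compact quantum group.
We give a short proof which uses no representation theory: joint continuity
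follows from one application of the Cauchy--Schwarz inequality. The quantum
versions of the Ellis theorem and of the converse Haar theorem are deduced
with complete proofs.}
\end{abstract}

\section{Introduction}

The product of a compact semitopological semigroup is required to be continuous
only in each variable separately. Two classical results give conditions under
which such a semigroup $S$ is nevertheless a compact topological group:
\begin{itemize}
\item[(a)] $S$ is a group in the algebraic sense (the joint continuity theorem
of Ellis \cite{Ellis});
\item[(b)] $S$ has an identity and an invariant probability measure of full
support (the converse Haar theorem of Mukherjea and Tserpes; see
\cite[Section 5]{DM}).
\end{itemize}

Daws \cite{Daws} introduced separate continuity for C*-algebras, and with it
compact semitopological quantum semigroups. Das and Mrozinski \cite{DM} then
extended (a) and (b) to this setting. For jointly continuous quantum semigroups
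the corresponding results were known from Murphy and Tuset
\cite[Theorem 3.2]{MT} and from B\'edos, Murphy and Tuset
\cite[Theorem 4.2]{BMT}. Our purpose is to give a simpler proof of the theorems
of \cite{DM}, which read as follows.

\renewcommand{\theintrothm}{\ref{ellis}}
\begin{introthm}[Quantum Ellis joint continuity theorem]
The compact quantum groups are exactly the compact semitopological quantum
semigroups with weak cancellation laws.
\end{introthm}

\renewcommand{\theintrothm}{\ref{converse}}
\begin{introthm}[Quantum converse Haar theorem]
If a compact semitopological quantum semigroup has a faithful invariant mean and
a bounded counit, then it is a coamenable compact quantum group.
\end{introthm}

Both rest on the main theorem of \cite{DM}.

\renewcommand{\theintrothm}{\ref{main}}
\begin{introthm}
Let $(A,\Delta)$ be a compact semitopological quantum semigroup with an invariant
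mean $h$. If each of the sets $\{hb\star a:a,b\in A\}$ and
$\{a\star hb:a,b\in A\}$ spans a dense subspace of $A$, then $(A,\Delta)$ is a
compact quantum group.
\end{introthm}

The difficulty is to prove joint continuity, that is,
$\Delta(A)\subset A\ot A$. The only earlier proof known to us is that of
\cite{DM}. It runs through nine lemmas, which construct a unitary regular
representation and decompose it into finite-dimensional pieces. We show instead,
directly from the invariance of $h$, that $\Delta(hb\star a)\in A\ot A$
(Lemma \ref{joint}). The tools are von Neumann's density theorem, the
Cauchy--Schwarz inequality and the Hahn--Banach theorem. This lemma is our
contribution. The remaining steps are short known arguments, which we credit
where they occur and prove in full.

Section \ref{sec:def} fixes the definitions, and Section \ref{sec:main} proves
Theorem \ref{main}. Sections \ref{sec:ellis} and \ref{sec:haar} deduce
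Theorems \ref{ellis} and \ref{converse}.

\section{Compact semitopological quantum semigroups}\label{sec:def}

We write $\odot$, $\ot$ and $\otol$ for the algebraic, minimal C*-algebraic and
von Neumann algebraic tensor products, and $[\,\cdot\,]$ for the norm closed
linear span. For a unital C*-algebra $A$ we put
\[
N:=A^{**}\otol A^{**}.
\]
The norm closure of $A\odot A$ in $N$ is $A\ot A$. By von Neumann's density
theorem \cite[Chapter II]{Tak}, $A\odot A$ is $\sigma$-strongly dense in $N$.
Functionals on $A$, and $*$-homomorphisms from $A$ into von Neumann algebras,
are extended normally to $A^{**}$ without change of notation. In particular, if
$\mu,\nu$ are states of $A$, then $\mu\ot\nu$ is a normal state of $N$.

\begin{dfn}[\cite{Daws,DM}]
Let $A$ be a unital C*-algebra and $\Delta:A\to N$ a unital $*$-homomorphism with
$(\Delta\ot\id)\Delta=(\id\ot\Delta)\Delta$. The pair $\bS=(A,\Delta)$ is a
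\emph{compact semitopological quantum semigroup} if the slices
\[
\lambda\star a:=(\id\ot\lambda)\Delta(a),\qquad
a\star\lambda:=(\lambda\ot\id)\Delta(a)
\]
belong to $A$ for all $a\in A$ and $\lambda\in A^*$. It is a \emph{compact quantum
group} \cite{Wor} if moreover $\Delta(A)\subset A\ot A$ and
\[
[(1\ot A)\Delta(A)]=A\ot A=[(A\ot1)\Delta(A)].
\]
\end{dfn}

If $S$ is a compact Hausdorff semitopological semigroup, then
$\Delta(f)(s,t)=f(st)$ makes $C(S)$ a compact semitopological quantum semigroup;
see \cite[Section 3]{Daws} and \cite[Section 2.1]{DM}. This fact is needed only
for the classical Corollary \ref{classical}.

\section{The general framework}\label{sec:main}

\subsection{Some observations}

Fix a compact semitopological quantum semigroup $\bS=(A,\Delta)$. The product
$\lambda\star\mu:=(\lambda\ot\mu)\Delta$ on $A^*$ is associative and satisfies
\begin{equation}\label{conv}
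(\lambda\star\mu)(a)=\lambda(\mu\star a)=\mu(a\star\lambda),
\end{equation}
so it is separately weak*-continuous. For $b\in A$ we write $\lambda b$ for the
functional $a\mapsto\lambda(ba)$. Coassociativity gives
\begin{equation}\label{coass}
(\id\ot\id\ot\lambda)(\id\ot\Delta)\Delta(a)=\Delta(\lambda\star a).
\end{equation}
Composing $\Delta$ with the flip of $N$ gives another compact semitopological
quantum semigroup $\bS^{\mathrm{op}}$, in which $\lambda\star a$ and
$a\star\lambda$ are interchanged.

A state $h$ of $A$ is \emph{left invariant} if $h\star a=h(a)1$ for all $a\in A$,
\emph{right invariant} if $a\star h=h(a)1$ for all $a\in A$, and an
\emph{invariant mean} if it is both. The hypotheses of the main theorem are the
following.

\begin{ass}\label{ass1}
$\bS$ has an invariant mean $h$.
\end{ass}

\begin{ass}\label{ass2}
$[hb\star a:a,b\in A]=A=[a\star hb:a,b\in A]$.
\end{ass}

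\subsection{Preliminary results}

In this subsection $h$ is any left invariant state. Let $E:=\id\ot\id\ot h$, a
normal unital positive map from $N\otol A^{**}$ to $N$. Then
\begin{equation}\label{inv}
E\big((\id\ot\Delta)(X)\big)=(\id\ot h)(X)\ot1\qquad(X\in N).
\end{equation}
Indeed, for $X\in A\odot A$ this is left invariance, and both sides are normal
in $X$.

\begin{lmma}\label{joint}
For all $a,b\in A$ we have $\Delta(hb\star a)\in A\ot A$.
\end{lmma}

\begin{proof}
Define a linear map $T:N\to N$ by
\[
T(X):=E\big((1\ot1\ot b)\,(\id\ot\Delta)(X)\big).
\]
Then $T(\Delta(a))=\Delta(hb\star a)$ by \eqref{coass}. Also
$T(c\ot d)=c\ot(hb\star d)$ for $c,d\in A$, so $T$ maps $A\odot A$ into itself.

Choose a net $(Y_i)$ in $A\odot A$ converging $\sigma$-strongly to $\Delta(a)$,
and put $X_i:=\Delta(a)-Y_i$. Thus $\psi(X_i^*X_i)\to0$ for every normal state
$\psi$ of $N$. We claim that
\[
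z_i:=(\id\ot h)(X_i^*X_i)\in A.
\]
Indeed,
$X_i^*X_i=\Delta(a^*a)-Y_i^*\Delta(a)-(Y_i^*\Delta(a))^*+Y_i^*Y_i$, and
$(\id\ot h)\big((c\ot d)\Delta(e)\big)=c\,(hd\star e)\in A$ for all $c,d,e\in A$.

Now let $\varphi$ be any state of $N$, not necessarily normal, and let $\mu$ be
the state $c\mapsto\varphi(c\ot1)$ of $A$. The Cauchy--Schwarz inequality for the
state $\varphi\circ E$, followed by \eqref{inv}, gives
\[
|\varphi(T(X_i))|^2
\le h(bb^*)\,\varphi\Big(E\big((\id\ot\Delta)(X_i^*X_i)\big)\Big)
= h(bb^*)\,\varphi(z_i\ot1).
\]
Since $z_i\in A$, we have
$\varphi(z_i\ot1)=\mu(z_i)=(\mu\ot h)(X_i^*X_i)$. This tends to $0$, because
$\mu\ot h$ is normal.

The states span $N^*$, so $T(Y_i)\to\Delta(hb\star a)$ in the weak topology
$\sigma(N,N^*)$. By the Hahn--Banach theorem the norm closed subspace $A\ot A$
is closed in this topology, and it contains every $T(Y_i)$.
\end{proof}

The identity behind the next lemma is the one used in \cite[Lemma 3.4]{DM}, which
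follows \cite{MT}. As we already have joint continuity, no convergence question
arises.

\begin{lmma}\label{cancel}
If $\Delta(A)\subset A\ot A$, then
$(hb\star a)\ot1\in[(1\ot A)\Delta(A)]$ for all $a,b\in A$.
\end{lmma}

\begin{proof}
Define a bounded linear map $R:A\ot A\to N$ by
\[
R(X):=E\big((1\ot X)\,(\id\ot\Delta)\Delta(a)\big).
\]
By \eqref{coass}, $R(c\ot d)=(1\ot c)\Delta(hd\star a)$. Hence the range of $R$
lies in $[(1\ot A)\Delta(A)]$. By \eqref{inv}, this range contains
\[
R(\Delta(b))=E\Big((\id\ot\Delta)\big((1\ot b)\Delta(a)\big)\Big)
=(hb\star a)\ot1.\qedhere
\]
\end{proof}

\subsection{Main result}

\begin{thm}[{\cite[Theorem 3.15]{DM}}]\label{main}
A compact semitopological quantum semigroup which satisfies Assumptions
\ref{ass1} and \ref{ass2} is a compact quantum group.
\end{thm}

\begin{proof}
The elements $hb\star a$ span a dense subspace of $A$. So Lemma \ref{joint} gives
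$\Delta(A)\subset A\ot A$, and then Lemma \ref{cancel} gives
$A\ot1\subset[(1\ot A)\Delta(A)]$. Multiplying on the left by $1\ot A$, we obtain
$[(1\ot A)\Delta(A)]=A\ot A$. The assumptions also hold for $\bS^{\mathrm{op}}$,
and therefore $[(A\ot1)\Delta(A)]=A\ot A$.
\end{proof}

\begin{rmrk}
Joint continuity required only half of each assumption: left invariance of $h$
and the equality $[hb\star a:a,b\in A]=A$.
\end{rmrk}

\section{Quantum Ellis joint continuity theorem}\label{sec:ellis}

\begin{dfn}[\cite{MT,DM}]
$\bS$ has \emph{weak cancellation laws} if, for every state $\omega$ of $A$,
\[
[\omega b\star a:a,b\in A]=A=[a\star\omega b:a,b\in A].
\]
\end{dfn}

We first need an invariant mean. For its existence \cite[Theorem 4.4]{DM} refers
to \cite{MT}. The argument is essentially Van Daele's \cite{VD}; we write it out
to show that separate continuity is enough.

\begin{thm}\label{mean}
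If $\bS$ has weak cancellation laws, then it has a unique invariant mean.
\end{thm}

\begin{proof}
Let $\rho_1,\dots,\rho_n$ be states of $A$ and let $\omega$ be their average. Let
$h$ be a weak* cluster point of the states
$\frac1m\sum_{k=1}^m\omega^{\star k}$. Separate weak*-continuity of $\star$ gives
$\omega\star h=h\star\omega=h$. We show that $\rho_j\star h=h$ for each $j$.

Given $a\in A$, put $x:=h\star a$ and $Z:=\Delta(x)-x\ot1$. Then
$\omega\star x=(\omega\star h)\star a=x$, so
$(\id\ot\omega)(Z^*Z)=\omega\star(x^*x)-x^*x$. Consequently
\[
(h\ot\omega)(Z^*Z)=(h\star\omega)(x^*x)-h(x^*x)=0.
\]
By positivity $(h\ot\rho_j)(Z^*Z)=0$, and by Cauchy--Schwarz
$(h\ot\rho_j)((b\ot1)Z)=0$ for all $b\in A$. This says that
$(hb\star\rho_j)(x)=(hb)(x)$, or, by \eqref{conv},
\[
(\rho_j\star h)(a\star hb)=h(a\star hb).
\]
Weak cancellation for the state $h$ now yields $\rho_j\star h=h$.

Thus the weak*-compact sets $\{\nu\text{ a state}:\rho\star\nu=\nu\}$, indexed by
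the states $\rho$, have the finite intersection property. A common point $h_l$
satisfies $\rho(h_l\star a)=h_l(a)$ for all $\rho$ and $a$, so it is left
invariant. Applied to $\bS^{\mathrm{op}}$, the same argument gives a right
invariant state $h_r$. Any such pair satisfies $h_l=h_r\star h_l=h_r$, which
proves both existence and uniqueness.
\end{proof}

\begin{thm}[{\cite[Theorem 4.5]{DM}}]\label{ellis}
A compact semitopological quantum semigroup has weak cancellation laws if and
only if it is a compact quantum group.
\end{thm}

\begin{proof}
Weak cancellation gives Assumption \ref{ass1} by Theorem \ref{mean}, and
Assumption \ref{ass2} by taking $\omega=h$. So Theorem \ref{main} applies.
Conversely, suppose that $\bS$ is a compact quantum group and $\omega$ is a state.
The bounded surjection $\id\ot\omega:A\ot A\to A$ sends $(1\ot b)\Delta(a)$ to
$\omega b\star a$, so the latter elements span a dense subspace. For the other
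law use $\omega\ot\id$.
\end{proof}

\begin{crlre}[Ellis \cite{Ellis}]\label{classical}
A group $S$ with a compact Hausdorff topology and a separately continuous product
is a topological group.
\end{crlre}

\begin{proof}
Let $\omega$ be a state of $C(S)$ and $s$ a point of its support. For each
neighbourhood $U$ of $s$ choose $b_U\ge0$ in $C(S)$, supported in $U$, with
$\omega(b_U)=1$. Then $\omega b_U\to\delta_s$ weak*, so by \eqref{conv}
$\omega b_U\star f\to\delta_s\star f=f(\,\cdot\,s)$ weakly for each $f\in C(S)$.
As $t\mapsto ts$ is a homeomorphism, these limits exhaust $C(S)$. This proves one
weak cancellation law, and the other is symmetric. By Theorem \ref{ellis},
$\Delta(C(S))\subset C(S\times S)$, so the product is jointly continuous. The
inverse then has closed graph $\{(s,t):st=e\}$, and is continuous by compactness.
\end{proof}

\subsection*{A comparison with the earlier proof}

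The proof in \cite{DM} begins with the inclusion
$A\ot A\subset[(A\ot1)\Delta(A)]$ and its mirror image. These are used to build
the regular representation as a unitary and to establish its multiplier
properties. Following Maes and Van Daele \cite{MVD}, compact intertwiners then
give a Peter--Weyl decomposition, and joint continuity is read off from the
finite-dimensional summands. We prove joint continuity first. The representation
theory is then unnecessary, and cancellation reduces to Lemma \ref{cancel}.

Two earlier ideas lie behind Lemma \ref{joint}. The first is that convergence
improves when the slices of $X^*X$ lie in $A$. This appears, by way of
orthonormal bases and Dini's theorem, in \cite[Section 3]{Daws} (following a
suggestion of Ozawa) and in \cite[Lemma 3.4]{DM}. The second is the familiar fact
that the weak and norm topologies agree on a sphere in Hilbert space. To see its
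role, take $A=C(S)$. The map $s\mapsto a(s\,\cdot\,)\in L^2(h)$ is weakly
continuous and has constant norm, so it is norm continuous. Left translations are
isometric on $L^2(h)$, and hence
\[
(hb\star a)(st)=\int_S b(r)\,a(str)\,dh(r)
\]
is continuous in $s$ uniformly in $t$. Lemma \ref{joint} is a noncommutative form
of this observation.

\section{The converse Haar theorem}\label{sec:haar}

A \emph{bounded counit} of $\bS$ is a character $\varepsilon$ of $A$ with
$\varepsilon\star a=a=a\star\varepsilon$ for all $a\in A$. A compact quantum group
is \emph{coamenable} if its reduced version, the image of $A$ in the GNS
representation of the invariant mean, has a bounded counit \cite{BMT}. The
following deduction from Theorem \ref{main} is the one given in \cite{DM}.

\begin{thm}[{\cite[Theorem 5.2]{DM}}]\label{converse}
If $\bS$ has a faithful invariant mean $h$ and a bounded counit $\varepsilon$,
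then it is a coamenable compact quantum group.
\end{thm}

\begin{proof}
Suppose that $\lambda\in A^*$ vanishes on all the elements $a\star hb$. By
\eqref{conv}, $h\big(b(\lambda\star a)\big)=0$ for all $a,b\in A$. Taking
$b=(\lambda\star a)^*$ gives $\lambda\star a=0$, since $h$ is faithful. Hence
$\lambda(a)=\lambda(a\star\varepsilon)=\varepsilon(\lambda\star a)=0$. By the
Hahn--Banach theorem $[a\star hb:a,b\in A]=A$, and the same holds for
$\bS^{\mathrm{op}}$. So $\bS$ is a compact quantum group by Theorem \ref{main}.
As $h$ is faithful, $\bS$ is its own reduced version, and it is therefore
coamenable.
\end{proof}

\end{document}
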